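\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Oscr}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{Standard Models of Brauer-Severi Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how far Sarkisov's theorem on standard conic bundles extends to the Brauer-Severi varieties of central simple algebras of degree $n$ over complex function fields of transcendence degree $d$. For all $n \geq 3$ and all $d$, such a variety is the generic fiber of an equidimensional Mori fiber space with terminal quotient singularities, whose \'etale local structure belongs to a finite list. On the other hand, flat models with smooth total space exist for all algebras if and only if $n \leq 3$ or $d \leq 2$. In every other case there are cyclic algebras having neither a flat model nor a Mori model with smooth total space.
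\end{abstract}

A central simple algebra over a function field can be studied through its orders or through the models of its Brauer-Severi variety. For quaternion algebras the second method works in every dimension, because Sarkisov \cite{Sarkisov} proved that any conic bundle is birational to a flat Mori fiber space with smooth total space. The same is true in degree three, by work of Artin \cite{ArtinLeft,ArtinLocal}, Maeda \cite{Maeda}, and Kresch and Tschinkel \cite{KT}. In arbitrary degree, Le Bruyn \cite{LB} obtained flat models with smooth total space from smooth Cayley-Hamilton orders over surfaces, but he also showed that such orders exist only when the ramification divisor can be made smooth.

Here we treat all degrees and all dimensions. If terminal singularities are allowed, then an equidimensional Mori model always exists (Theorem~\ref{terminal}). Over surfaces there is a flat model with smooth total space, whatever the ramification (Theorem~\ref{surfaces}). From degree four and dimension three onwards, the singularities cannot be avoided (Theorems~\ref{obstruction} and~\ref{range}).

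\section{Brauer-Severi models}

We work over the complex numbers. Throughout, $K$ is a function field of transcendence degree $d \geq 1$ and $\Sigma$ is a central simple $K$-algebra of degree $n \geq 2$. Its Brauer-Severi variety $P_{\Sigma}$ parametrizes the left ideals of codimension $n$ and is a form of $\PP^{n-1}$. By a \emph{fibration} we mean a projective surjective morphism $\pi : Y \to X$ of normal quasi-projective varieties with connected fibers. A prime divisor of $Y$ is \emph{contracted} if its image has codimension at least two in $X$.

\begin{definition}
A \emph{model} of $P_{\Sigma}$ is a fibration $\pi : Y \to X$ with $X$ projective, $\C(X) = K$ and generic fiber $P_{\Sigma}$. It is a \emph{Mori model} if $Y$ is $\Q$-factorial and terminal, the relative Picard number is one, and $-K_Y$ is $\pi$-ample. If $X_0$ is a projective variety with function field $K$, then the model \emph{lies over} $X_0$ if $X \dashrightarrow X_0$ is a morphism.
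\end{definition}

In this language, \cite[Thm.~1.13]{Sarkisov} and \cite[Thm.~1.2]{KT} give for $n=2$ and $n=3$ a flat Mori model with smooth total space over any $X_0$. We will need these two results only in Theorem~\ref{range}.

The following facts are standard, see \cite{AM,CTS,Reiner}. A discrete valuation $v$, trivial on $\C$, has a residue map $\partial_v$ from the Brauer group of the field to $H^1(k(v),\Q/\Z)$. If $z$ is a unit for $v$, then the residue of the symbol algebra $(z,f)_n$ is the class of $\bar{z}^{\,v(f)}$ in $k(v)^*/k(v)^{*n}$. By \emph{purity}, a class over the function field of a regular scheme of characteristic zero extends to that scheme if and only if its residues in codimension one vanish. On a smooth surface we have \emph{reciprocity}: at any point, the ramifications of the residues along the branches of curves through that point add up to zero.

Given a ring $R$ and $y \in R$, a \emph{standard order with $b$ blocks} is the subalgebra of $M_n(R)$ consisting of the matrices which are block upper triangular modulo $y$, for a fixed decomposition $n = n_1 + \dots + n_b$. Let $\Lambda$ be a maximal order over the valuation ring of $v$ and let $b$ be the order of $\partial_v [\Sigma]$. Then the center of $\Lambda/\rad \Lambda$ is the cyclic extension of degree $b$ defined by the residue, and over the strict henselization $\Lambda$ becomes a standard order with $b$ equal blocks, $y$ being a uniformizer. In particular, $\Lambda$ is Azumaya when $b=1$.

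For a locally free order $\Ascr$ we write $BS(\Ascr)$ for the closure of $P_{\Sigma}$ in the Grassmannian of rank $n$ quotients of $\Ascr$. Its formation commutes with flat base change. For a standard order over $\C[y]$ it was determined by Artin \cite{ArtinLeft}. In the quiver description of \cite[\S 4]{LB}, its points are the representations $(c_1,\dots,c_b)$ of dimension vector $(1,\dots,1)$ of the oriented cycle, together with vectors in $\C^{n_1},\dots,\C^{n_b}$ generating the corresponding module, taken modulo the free action of $(\C^*)^b$. The structure map is
\begin{equation} \label{artin}
y = c_1 c_2 \cdots c_b .
\end{equation}
Thus the total space is smooth and the fiber over $y=0$ is a normal crossing divisor with $b$ smooth components. A general module on the component $c_i=0$ has a unique simple quotient, and this gives a canonical bijection between the components and the simple modules at $y=0$.

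It is tempting to look for good models among the schemes $BS(\Ascr)$. They are smooth for smooth Cayley-Hamilton orders, and in that case their flat locus is described in \cite{BSV}. However, already a very simple ramification produces singularities.

\begin{example} \label{chilly}
Let $R$ be a regular local ring of dimension two with parameters $x,y$ and residue field $k$, and let $z$ be a unit whose class in $k^*/k^{*n}$ has order $n$. Let $\zeta$ be a primitive $n$-th root of unity. The order
\[
A = R\langle u,v \rangle/(u^n-z,\ v^n-xy,\ vu - \zeta uv)
\]
in $\Sigma = (z,xy)_n$ becomes standard with respect to $xy$ after adjoining $\sqrt[n]{z}$. Hence $BS(A)$ has the singularity $xy = c_1 \cdots c_n$. The obvious small resolutions require an ordering of the factors $c_i$, which are permuted cyclically by the Galois group. This is a \emph{chilly point} in the terminology of Saltman \cite{Saltman}. We will prove in section~\ref{sec:obstruction} that for $n \geq 4$ no change of model removes the problem.
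\end{example}

For this reason we will replace orders by Azumaya algebras over orbifolds.

\section{The strategy}

Root stacks were used to construct models of degree three in \cite{KT}, and De Deyn \cite{DeDeyn} has shown that every order is dominated by an Azumaya algebra over a smooth Deligne-Mumford stack. The coarse space of the associated $\PP^{n-1}$-bundle is equidimensional over the coarse space of the stack, but there is no reason for it to be terminal. Our plan is to remove all the isotropy which is not forced by $\Sigma$. What remains will act on the fibers with so few fixed points that the quotient is terminal. It is convenient to present orbifolds as torus quotients.

\begin{definition}
An \emph{orbifold model} of $\Sigma$ is a triple $(W,T,\Bscr)$ as follows. The torus $T$ acts on the smooth variety $W$, generically freely and with finite stabilizers. There is a geometric quotient $W \to X$ which is an affine morphism onto a projective variety with function field $K$. Finally, $\Bscr$ is a $T$-equivariant sheaf of Azumaya algebras on $W$ which descends to $\Sigma$ over the generic point of $X$.
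\end{definition}

We denote the stabilizer of $w \in W$ by $G_w$. It depends only on the image $x \in X$ of $w$, so we also write $G_x$. It acts on the fiber $\Bscr(w) \simeq M_n(\C)$, which gives a homomorphism $G_w \to PGL_n$.

We recall the local structure. Suppose that a finite group acts on a smooth variety with an equivariant Azumaya algebra. Then near a fixed point, in the \'etale topology, the algebra is equivariantly isomorphic to the constant algebra with the same fiber. Indeed, the scheme of isomorphisms is smooth over the base and has a fixed point, so it has an equivariant section over the henselization, see \cite[\S 2.6]{KT}. Together with the slice theorem \cite{Luna} this shows that, \'etale locally near $x \in X$, an orbifold model is of the form
\begin{equation} \label{slice}
W = T \times^{G} \C^d, \qquad \Bscr = T \times^{G} (\C^d \times M_n(\C)),
\end{equation}
where $G = G_x$ acts linearly and faithfully on $\C^d$.

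\begin{lemma} \label{start}
For every projective variety $X_0$ with function field $K$ there is an orbifold model of $\Sigma$ for which $X \dashrightarrow X_0$ is a morphism.
\end{lemma}

\begin{proof}
By \cite[Thm.~1.1]{CGR} every $PGL_n$-torsor over $K$ admits a reduction to a finite subgroup. Hence there are a finite group $\Gamma \subset PGL_n(\C)$ and a Galois extension $L/K$ with group $\Gamma$ such that $\Sigma \simeq (M_n(\C) \otimes L)^{\Gamma}$. Let $V$ be an equivariant projective resolution of the normalization of $X_0$ in $L$. After further blow-ups $V$ is in the standard form of \cite[\S 3]{RY}: the action is free outside an invariant simple normal crossing divisor, and two translates of a component are equal or disjoint. The sums $D_1,\dots,D_m$ of the orbits of components are then smooth invariant divisors.

If $\gamma \neq 1$ fixes $v \in V$, then the component of $V^{\gamma}$ through $v$ lies in some $D_i$. Therefore $\gamma$ acts non-trivially on the normal line of $D_i$ at $v$, which is the fiber of $\Oscr(D_i)$. It follows that $\Gamma$ acts freely on the product $V'$ over $V$ of the $\C^*$-bundles associated to the $\Oscr(D_i)$. Take $W = V'/\Gamma$, $T = (\C^*)^m$ and $X = V/\Gamma$, and let $\Bscr$ be the descent of $M_n(\C) \otimes \Oscr_{V'}$.
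\end{proof}

A \emph{sector} of an orbifold model is a pair $(g,Z)$, where $1 \neq g \in T$ and $Z$ is a connected component of the fixed locus $W^g$. Thus $Z$ is a smooth, closed and $T$-stable proper subvariety, and $g$ has finite order $r$. For each $w \in Z$ there are exactly $r$ elements $u \in \Bscr(w)$ such that $u^r=1$ and $g$ acts on $\Bscr(w)$ as conjugation by $u$. These elements form a $T$-equivariant \'etale $\mu_r$-torsor $\tilde{Z} \to Z$.

\begin{definition}
The sector $(g,Z)$ is \emph{inner} if $\tilde{Z} \to Z$ has a section.
\end{definition}

A section is automatically $T$-invariant, because $T$ is connected. As $Z$ is normal, a section over a dense open subset extends to $Z$.

\begin{lemma} \label{trace}
If no sector is inner, then every $g \neq 1$ in every $G_w$ is represented in $PGL_n$ by a matrix of trace zero. In particular, $G_w \to PGL_n$ is injective.
\end{lemma}

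\begin{proof}
Let $(g,Z)$ be the sector through $w$. The trace takes only finitely many values on $\tilde{Z}$, so it is locally constant. If it is non-zero at a point $u$ over $w$, then it takes $r$ distinct values on the fiber $\mu_r u$. Hence $\tilde{Z}$ has $r$ connected components and the sector is inner.
\end{proof}

\section{Terminal models}

The next lemma is the main step. It uses the weighted blow-up given by the eigenvalues of $g$, which is familiar from toric resolution and from the valuations of Ito and Reid \cite{IR}. We present it by a $\C^*$-action as in \cite{Wlodarczyk}, and then divide out the isotropy along the exceptional divisor, as one does in destackification \cite{Bergh}. The new point is that the Azumaya algebra survives this operation when the sector is inner.

\begin{lemma} \label{modify}
Let $(g,Z)$ be an inner sector of $(W,T,\Bscr)$. There is an orbifold model $(W',T',\Bscr')$ of $\Sigma$, with $T \subset T'$ and with a birational morphism $f : X' \to X$, such that:
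\begin{enumerate}
\item over the complement of $Z/T$ we have $W' = T' \times^T (W - Z)$ and $\Bscr'$ is induced by $\Bscr$;
\item if $f(x') \in Z/T$, then $|G_{x'}| < |G_{f(x')}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r$ be the order of $g$ and put $\zeta = e^{2\pi i/r}$. We say that a function $\phi$ has \emph{weight} $a$, where $0 \leq a < r$, if $\phi(gw) = \zeta^a \phi(w)$.

\medskip\noindent
{\bf The filtration.} Work over an affine open subset of $X$. For $j>0$, consider the ideal generated by all products of functions whose weights add up to at least $j$. Its zero set is $W^g$. Let $I_j$ agree with this ideal near $Z$ and with $\Oscr_W$ away from $Z$, and put $I_j = \Oscr_W$ for $j \leq 0$. These are $T$-stable ideal sheaves on $W$.

Near $w \in Z$ choose $T$-eigenfunctions $x_1,\dots,x_c$ which minimally generate the ideal of $Z$. Their weights satisfy $0 < a_i < r$. Let $I'_j$ be generated by the monomials $\prod x_i^{m_i}$ with $\sum a_i m_i \geq j$. Then $g$ acts on $I'_j/I'_{j+1}$ as the scalar $\zeta^j$. A function of weight $a$ therefore has zero image in these quotients for $j=0,\dots,a-1$ successively, so it lies in $I'_a$. This proves that $I_j = I'_j$ near $w$. The same argument shows that an element of weight $a$ in the henselization at $w$ belongs to the ideal generated by $I_a$.

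\medskip\noindent
{\bf The variety.} Let $W_1$ be the open subset of
\[
\Spec_W \bigoplus_{j \in \Z} I_j s^{-j}
\]
on which the summands with $j>0$ do not all vanish. Near $w$ it is given by the equations $x_i = s^{a_i}\xi_i$ with $(\xi_1,\dots,\xi_c) \neq 0$. Hence $W_1$ is smooth, $E = \{ s=0 \}$ is a smooth divisor, and $W_1 - E = (W-Z) \times \C^*$. The torus $T \times \C^*$ acts on $W_1$, the second factor by scaling $s$. The element $\gamma = (g,\zeta)$ fixes all $\xi_i$, so it fixes $E$ pointwise, and $\langle \gamma \rangle$ acts freely outside $E$. Consequently
\[
W' = W_1/\langle \gamma \rangle
\]
is a smooth variety with an action of the torus $T' = (T \times \C^*)/\langle \gamma \rangle$. Away from the image of $E$ it is $T' \times^T (W-Z)$.

Let $q \in E$ lie over $w$, choose $i$ with $\xi_i(q) \neq 0$, and let $\chi_i$ be the character of $T$ belonging to $x_i$. If $(t,\tau)$ fixes $q$, then $t \in G_w$ and $\tau^{a_i} = \chi_i(t)$. There are at most $a_i |G_w|$ such elements. As $\gamma$ is one of them, the stabilizer in $T'$ of the image of $q$ has order at most
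\[
\frac{a_i}{r}\,|G_w| < |G_w| .
\]

Next we construct the quotient. We claim that at each point of $W_1$ some function $\phi s^{-j}$, with $j>0$ and $\phi \in I_j^T$, does not vanish. Outside $E$ take an invariant function which vanishes on $Z$ but not at the given point. For $q$ as above, the orbit of $w$ is closed, so every character of $T/G_w$ belongs to an eigenfunction $h$ with $h(w) \neq 0$. We can therefore take $\phi = h\,x_i^{|G_w|}$ for a suitable $h$. The non-vanishing loci of these functions are affine and stable, and their rings of invariants are the coordinate rings of the standard charts of
\[
X' = \Proj_X \bigoplus_{j \geq 0} I_j^T .
\]
Since all stabilizers are finite, the affine morphism $W' \to X'$ is a geometric quotient. Clearly $X' \to X$ is projective and is an isomorphism outside $Z/T$.

\medskip\noindent
{\bf The algebra.} Fix a section $u$ of $\tilde{Z} \to Z$. Its eigenvalues $\zeta^{b_1},\dots,\zeta^{b_n}$, where $0 \leq b_1 \leq \dots \leq b_n < r$, are constant along $Z$. In a $g$-equivariant \'etale neighborhood of a point of $Z$ we can identify $\Bscr$ with $M_n(\Oscr_W)$ in such a way that the section $u$ becomes the constant matrix $u_0 = \diag(\zeta^{b_1},\dots,\zeta^{b_n})$ and $g$ acts by $(w,m) \mapsto (gw,u_0mu_0^{-1})$. Over this neighborhood define
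\[
\Bscr_1 = \delta\, M_n(\Oscr_{W_1})\, \delta^{-1} \subset M_n(\Oscr_{W_1}[s^{-1}]), \qquad \delta = \diag(s^{b_1},\dots,s^{b_n}).
\]

This does not depend on the identification. For, over the henselization at a point of $Z$, two identifications differ by conjugation with a matrix $h$ of determinant one, and $h(gw) = \lambda\, u_0 h(w) u_0^{-1}$ for an $n$-th root of unity $\lambda$. Along $Z$ the matrix $h$ commutes with $u_0$, so $\lambda = 1$. When $b_k > b_l$ the entry $h_{kl}$ therefore has weight $b_k-b_l$. Hence $h_{kl} \in I_{b_k-b_l}$ for all $k,l$, which means that $\delta^{-1} h \delta$ lies in $SL_n(\Oscr_{W_1})$. So $h$ normalizes $\Bscr_1$.

The local algebras thus glue, together with the pull-back of $\Bscr$ to $W_1-E$, to an Azumaya algebra $\Bscr_1$ on $W_1$. It is $T$-stable because $u$ is $T$-invariant, and it is $\C^*$-stable because $\delta(\tau s) = \delta(s)\delta(\tau)$. For a constant matrix $m$ the section $\delta m \delta^{-1}$ is $\gamma$-invariant, since $\delta(\zeta s) = u_0 \delta(s)$. Hence $\gamma$ acts trivially on the fibers of $\Bscr_1$ along $E$, and $\Bscr_1$ descends to a $T'$-equivariant Azumaya algebra $\Bscr'$ on $W'$.
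\end{proof}

The modification may create new inner sectors, so we have to check that the process stops.

\begin{lemma} \label{stop}
For every $X_0$ there is an orbifold model of $\Sigma$ without inner sectors such that $X \dashrightarrow X_0$ is a morphism.
\end{lemma}

\begin{proof}
Begin with the model of Lemma~\ref{start}. Stratify $X$ by the connected components of the locally closed sets on which $|G_x|$ is constant. The subgroup $G_x \subset T$ is constant on each stratum, because the stabilizers of nearby points are subgroups of $G_x$. Thus a stratum which meets the image of a sector is contained in it. Call a stratum \emph{inner} if it lies in the image of an inner sector. Let $m$ be the largest order of the stabilizer of an inner stratum and let $N$ be the number of inner strata with this order.

Apply Lemma~\ref{modify} to an inner sector $(g,Z)$ containing one of these $N$ strata. All strata in $Z/T$ are inner, so all points of $X'$ above $Z/T$ have stabilizers of order less than $m$. The strata of $X'$ with stabilizer of order at least $m$ are therefore exactly the strata of $X$ with this property which lie outside $Z/T$. Suppose that one of them is inner for $W'$. By part 1 of Lemma~\ref{modify}, an inner sector of $W'$ through it provides a section of the torsor over a dense open part of a sector of $W$ through it. So the stratum was already inner for $W$. It follows that $(m,N)$ decreases lexicographically, and after finitely many steps no inner sector is left.
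\end{proof}

Now let $n \geq 3$ and take a model without inner sectors. Let $Q \to W$ be the $\PP^{n-1}$-bundle defined by $\Bscr$ and let $p : Q \to X$ be the composite map. Put
\[
Y = Q/T = \Proj_X \bigoplus_{j \geq 0} \big( p_* \omega_{Q/W}^{-j} \big)^T .
\]
This is a model of $P_{\Sigma}$. By (\ref{slice}) it is \'etale locally of the form $(\C^d \times \PP^{n-1})/G \to \C^d/G$. In particular $Y$ is $\Q$-factorial and all fibers have dimension $n-1$.

Recall that the \emph{age} of a linear map with eigenvalues $e^{2\pi i \theta_k}$, $0 \leq \theta_k < 1$, is $\sum \theta_k$. By the Reid-Tai criterion \cite[(4.11)]{Reid}, the quotient of a smooth variety by a finite group is terminal if every $g \neq 1$ has age greater than one at each of its fixed points. Let $g \in G$ have order $r>1$ and lift it to a matrix $u$ with $u^r=1$. By Lemma~\ref{trace} the matrices $u,\dots,u^{r-1}$ have trace zero. Hence $r$ divides $n$ and every $r$-th root of unity is an eigenvalue of $u$ of multiplicity $n/r$. At any fixed point of $\PP^{n-1}$ the age of $g$ is therefore
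\[
\frac{n}{r}\Big(\frac{1}{r} + \dots + \frac{r-1}{r}\Big) = \frac{n(r-1)}{2r} .
\]
This is at least one: if $r=2$ then $n \geq 4$, and if $r \geq 3$ then it is at least $n/3$. The faithful action on $\C^d$ adds a positive amount, so $Y$ is terminal. Moreover the fixed locus of $g$ in $\C^d \times \PP^{n-1}$ has codimension at least $1+n-n/r \geq 1+n/2$.

In particular the quotient maps are \'etale in codimension one, so $-K_Y$ pulls back to $\Oscr(n)$ on each $\PP^{n-1}$ and is relatively ample. Any line bundle on $Y$ has the same degree on all fibers of $Q \to W$, because $W$ is connected. It is therefore numerically proportional to $K_Y$ over $X$, and the relative Picard number is one. Finally, the character of $G$ on $M_n(\C)$ vanishes away from the identity, so $|G|$ divides $n^2$. We have arrived at our first main result.

\begin{theorem} \label{terminal}
Let $X_0$ be a projective variety of dimension $d$ and let $\Sigma$ be a central simple $\C(X_0)$-algebra of degree $n \geq 3$. Then $P_{\Sigma}$ has an equidimensional Mori model $Y \to X$ over $X_0$. \'Etale locally on $X$ it is isomorphic to
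\[
(\C^d \times \PP^{n-1})/G \longrightarrow \C^d/G ,
\]
where $G \subset PGL_n$ is an abelian group of order dividing $n^2$, all of whose non-trivial elements have trace zero, acting linearly and faithfully on $\C^d$. The singular locus of $Y$ has codimension at least $1+n/2$.
\end{theorem}

For given $n$ and $d$ there are only finitely many such local forms. If $n$ is prime, then $G$ is trivial, or generated by a cyclic permutation matrix, or generated by a cyclic permutation matrix and the diagonal matrix of all $n$-th roots of unity in their natural order. For $n=3$ these are the balanced actions which appear in \cite{KT}.

\section{The case of surfaces}

In this section $d=2$. We first show that the base of the model just constructed is smooth, as is the center of a terminal order over a surface \cite{CI}.

Write $G = G_w \subset \C^* \times \C^*$ for the diagonalized action on $\C^2$. Commutators of lifts to $GL_n$ define an alternating pairing on $G$. Let $G_0$ be its radical. If $g \in G_0$ fixes only the origin of $\C^2$, then the sector of $g$ through $w$ is the orbit $T/G$. A lift of $g$ is fixed by $G$, so it extends to an invariant section and this sector is inner, which has been excluded. Hence $G_0$ lies in the union of the two factors $\C^*$, and so in one of them, say the first. The group $G/G_0$ has two generators and a non-degenerate alternating pairing, so it is isomorphic to $(\Z/a\Z)^2$ for some $a$. Then $G$ also has a subgroup of this type, and all $a$-th powers lie in $G_0$. That is,
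\[
\mu_a \times \mu_a \subset G \subset \C^* \times \mu_a .
\]
So $G$ is generated by reflections and $X$ is smooth. As $Y$ is Cohen-Macaulay and equidimensional over $X$, it is flat over $X$.

\medskip

Next we construct, for any $n \geq 2$, a flat model with smooth total space. Choose a smooth projective surface over $X_0$ on which the ramification divisor of $\Sigma$ has simple normal crossings, and let $S$ be obtained by blowing up every crossing once. The ramification divisor on $S$ is $D+E$, where $D$ is the strict transform and $E$ consists of those exceptional curves $E_k$ which are ramified. Both $D$ and $E$ are smooth. The curves $E_k$ are the obstruction found in \cite[\S 3]{LB}. We will use an orbifold structure along $E$ and the model (\ref{artin}) along $D$.

Let $e$ be the order of the residue along $E_k \simeq \PP^1$. By reciprocity the corresponding connected cyclic cover is branched only at the two points of $E_k \cap D$, so it is totally ramified at both. A second application of reciprocity gives:
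\begin{equation} \label{index}
\text{the cyclic cover of $D$ has ramification index $e$ at the points of $E_k \cap D$.}
\end{equation}
At the points outside $E$ the cover of $D$ is unramified.

Let $\Ascr$ be a maximal $\Oscr_S$-order. Over $S-E$ we will use $BS(\Ascr)$. Cover $E_k$ by affine open sets $U$ which meet no other component of $E$ and on which $E_k$ has an equation $t$. Let $U' \to U$ be the $\mu_e$-cover $s^e=t$. Both $U'$ and the inverse image $D'$ of $D$ are smooth. Let $J$ be the radical of $\Ascr$ at the generic point of $E_k$. Let $\Ascr'$ be the reflexive order on $U'$ which is the pull-back of $\Ascr$ outside $s=0$ and which is generated by
\[
\sum_{j \geq 0} s^{-j} J^j
\]
at the generic point of $s=0$. This is the usual Rees construction, see \cite[\S 2]{DeDeyn}. For a standard order with $e$ blocks, the $(k,l)$-block of $J^j$ is generated by $t^{\lceil (j+k-l)/e \rceil}$, so that of $\Ascr'$ is generated by $s^{k-l}$. Thus $\Ascr'$ is Azumaya at the generic point of $s=0$. Being locally free, it is Azumaya outside $D'$. To treat the points of $S-E$ at the same time, we allow $e=1$ and $U'=U$.

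The following statement is a variant of a result of Artin \cite{ArtinLocal}.

\begin{lemma} \label{local}
Let $R$ be the henselization of $U'$ at a closed point of $D'$ and let $y$ be an equation of $D'$. Then $\Ascr' \otimes R$ is a standard order with respect to $y$.
\end{lemma}

\begin{proof}
By (\ref{index}) the cover of $D$ splits over $R/(y)$. So all residues of $\Sigma$ over $R$ vanish, and $\Sigma$ splits over $\Frac R$ by purity. At the prime $(y)$ the order is hereditary, so it is the stabilizer of a chain of lattices. Starting from one reflexive $\Ascr' \otimes R$-lattice $\Lambda_0$ in $(\Frac R)^n$, we extend this chain to a chain of reflexive lattices
\[
\Lambda_0 \supset \Lambda_1 \supset \dots \supset \Lambda_b = y\Lambda_0
\]
which coincide away from $y=0$. Its stabilizer is $\Ascr' \otimes R$, since both are reflexive and they agree in codimension one. The $\Lambda_i$ are free. Hence the quotients $\Lambda_i/\Lambda_{i+1}$ have depth one and are free over the discrete valuation ring $R/(y)$. A basis of $\Lambda_0$ adapted to the resulting flag in $\Lambda_0/y\Lambda_0$ puts the order in standard form.
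\end{proof}

By (\ref{artin}), $Y' = BS(\Ascr')$ is a smooth variety, flat over $U'$, on which $\mu_e$ acts. Let $q \in Y'$ have a non-trivial stabilizer $H$, so that $q$ lies over a point $p'$ with $s=0$. \emph{We claim that the component through $q$ of the fixed locus of $H$ is not mapped to a point of $U'$.} There are two possibilities.

\medskip\noindent
{\bf Case 1:} $p' \notin D'$. Then $Y' \to U'$ is smooth at $q$. The surjection of tangent spaces remains surjective on $H$-invariants, and the tangent direction of the curve $s=0$ is invariant. The claim follows.

\medskip\noindent
{\bf Case 2:} $p' \in D'$. Let $R$ be as in Lemma~\ref{local}, and let $L$ be the cyclic extension of the function field $F$ of the relevant component of $D$. The components of the divisor $y=0$ of $Y'$ over $R$ correspond canonically to the simple modules at the prime $(y)$, that is, to the factors of $L \otimes_F \Frac(R/(y))$. By (\ref{index}), after henselizing $D$ at the image of $p'$ the algebra $L$ becomes a product of copies of the $\mu_e$-extension $\Frac(R/(y))$. Therefore $\mu_e$ permutes these factors, and hence the components, freely.

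Let $C$ be a component through $q$. Its translates under $H$ are distinct and cross normally at $q$. So the tangent space at $q$ maps onto the direct sum of their normal lines, which is the regular representation of $H$. Taking invariants, we find an $H$-invariant tangent vector transversal to $C$. The fixed locus is smooth at $q$, and we have just seen that it lies in no component of $y=0$. So $y$ does not vanish on it, which proves the claim.

\medskip

The stacks $[U'/\mu_e]$ are charts of the root stack of $S$ along the $E_k$, and $\Ascr'$ does not depend on the choice of $t$. Hence the quotients $Y'/\mu_e$ glue to an equidimensional model $\bar{Y} \to S$ of $P_{\Sigma}$. It is projective because a power of the Pl\"ucker bundle descends. Let $Y \to \bar{Y}$ be a projective resolution which is functorial for smooth morphisms \cite[Thm.~3.36]{Kollar}. It is an isomorphism over the smooth locus, and so on the generic fiber.

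Near the image of a point $q$ as above, $\bar{Y}$ is \'etale isomorphic to $\C^k \times (N/H)$, where $\C^k \times \{0\}$ is the fixed locus and $N$ is its normal space. By functoriality the resolution is the product of $\C^k$ with a resolution of $N/H$. Thus, if the image of an exceptional divisor contains the image of $q$, then it contains the germ of $\C^k \times \{0\}$. By the claim, such a divisor is not mapped to a point of $S$. So $Y \to S$ contracts no divisor. As $S$ is a surface, this morphism of smooth varieties is equidimensional and hence flat. Summarizing:

\begin{theorem} \label{surfaces}
Let $X_0$ be a projective surface and let $\Sigma$ be a central simple $\C(X_0)$-algebra of any degree $n$. Then $P_{\Sigma}$ has a flat model $Y \to S$ over $X_0$ with both $Y$ and $S$ smooth. For $n \geq 3$, the Mori model constructed in Theorem~\ref{terminal} is also flat over a smooth surface.
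\end{theorem}

When $E$ is empty, the first model is the Brauer-Severi fibration of \cite[Thm.~2]{LB}. The theorem also covers the division algebra of the quantum plane at a root of unity, which has no noncommutative smooth model in the sense of that paper.

\section{The obstruction} \label{sec:obstruction}

We now return to Example~\ref{chilly}. The argument excludes a much larger class of fibrations than flat models.

\begin{definition}
A fibration $\pi : Y \to X$ with $\C(X) = K$ is \emph{admissible} for $\Sigma$ if $Y$ is smooth, $\pi$ contracts no divisor, and the generic fiber is stably birational to $P_{\Sigma}$ over $K$.
\end{definition}

An equidimensional model with smooth total space is admissible. So is a Mori model with smooth total space. Indeed, a prime divisor which does not dominate $X$ is numerically trivial over $X$, and by the contraction theorem \cite[Thm.~3.25]{KM} it is the pull-back of a divisor on $X$.

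\begin{lemma} \label{base}
The base of an admissible fibration is regular in codimension two.
\end{lemma}

\begin{proof}
Let $m$ be the dimension of the generic fiber and suppose that $X$ is singular along a subvariety $C$ of codimension two. As no divisor is contracted, the fiber over a general point of $C$ has dimension $m$. Cut $X$ by $d-2$ general hyperplanes. By Bertini's theorem we obtain a normal surface $S$ with $\pi^{-1}(S)$ smooth, and a singular point $p \in S$ near which all fibers have dimension $m$. The general fiber is smooth with $\chi(\Oscr)=1$, because this number is a stable birational invariant.

A general smooth surface germ through a point of $\pi^{-1}(p)$ is finite over $(S,p)$. By \cite[Satz~2.8]{Brieskorn}, $(S,p)$ is a quotient singularity. So $p$ has an analytic neighborhood $B/H$, where $B \subset \C^2$ is a ball and $H \neq 1$ is a finite group acting freely outside the origin. Let $Y_B$ be the inverse image of $B/H$. The fiber $\pi^{-1}(p)$ has codimension two in the manifold $Y_B$, so the $H$-cover pulled back from $B-\{0\}$ extends to an unramified $H$-cover $Y' \to Y_B$. The map to $B$ extends to an equivariant proper map $Y' \to B$. It is an equidimensional map of manifolds, so it is flat.

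The fiber over the origin is therefore a projective scheme with $\chi(\Oscr)=1$ on which $H$ acts freely. But $\chi(\Oscr)$ is multiplicative in finite \'etale covers \cite[Ex.~18.3.9]{Fulton}, so $H=1$. This is a contradiction.
\end{proof}

The next lemma is a local version of the method by which Artin and Mumford \cite{AM} produce unramified Brauer classes from a disconnected ramification divisor. Here the two branches do meet, but the total space does not notice this in codimension one.

\begin{lemma} \label{node}
Let $R$ be a regular local ring of $X$ of dimension two, with parameters $x,y$ and residue field $k$. Let $z \in R^*$ have order $n$ in $k^*/k^{*n}$ and let $\Sigma = (z,x^ay^b)_n$, where $a,b$ are coprime positive integers. If there is an admissible fibration $Y \to X$, then $n$ divides $ab$.
\end{lemma}

\begin{proof}
Consider $\beta = (z,x^a)_n \in \Br(K)$. The field $\C(Y)$ splits $\Sigma$, because a purely transcendental extension of it does. Hence
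\[
\beta = (z,x^a)_n = -(z,y^b)_n \quad \text{in } \Br(\C(Y)).
\]
No point of codimension one of $Y_R = Y \times_X \Spec R$ lies over the closed point of $\Spec R$. At each such point $x$ or $y$ is therefore a unit, and one of the two expressions shows that $\beta$ is unramified. By purity $\beta$ extends to $Y_R$.

Let $v$ be the monomial valuation on $R$ with $v(x) = b$ and $v(y) = Nnb-a$, where $N$ is large. These values are positive and coprime, so the value group is $\Z$, and $k(v)$ is a purely transcendental extension of $k$. As $v(x^ay^b) = Nnb^2$, the algebra $\Sigma$ is unramified at $v$. Thus $P_{\Sigma}$ extends to a smooth Brauer-Severi scheme over the valuation ring. For some $l$ the field $\C(Y)$ embeds over $K$ in the function field $M$ of $P_{\Sigma} \times \PP^l$. The special fiber of the product of this Brauer-Severi scheme with $\PP^l$ defines an extension $\tilde{v}$ of $v$ to $M$ of ramification index one. The special fiber is geometrically integral, so $k$ is algebraically closed in $k(\tilde{v})$ and $\bar{z}$ still has order $n$ modulo $n$-th powers.

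By properness, the spectrum of the valuation ring of $\tilde{v}$ maps to $Y_R$. Hence the residue $\partial_{\tilde{v}}\beta = \bar{z}^{\,ab}$ is trivial, and $n$ divides $ab$.
\end{proof}

Blowing up the closed point of $R$ produces two new crossings, both with residue field $k$, at which the exponents are $(a,a+b)$ and $(a+b,b)$. For $n=2$ or $3$ one reaches the condition of Lemma~\ref{node} everywhere after a few blow-ups. For larger $n$ there is an infinite regress. It is of the same kind as in Abhyankar's counterexample to simultaneous resolution \cite{Abhyankar}, see also \cite[Ex.~3.3]{KTorb}. Call a pair of coprime positive integers $(a,b)$ \emph{persistent} if $n$ divides neither $ab$ nor $a+b$.

\begin{lemma} \label{persistent}
If $n \geq 4$ and $(a,b)$ is persistent, then $(a,a+b)$ or $(a+b,b)$ is persistent.
\end{lemma}

\begin{proof}
Assume that neither is. If $n$ divided both $a(a+b)$ and $b(a+b)$, it would divide $a+b$. So $n$ divides the sum of the entries of one of the pairs, and by symmetry we may assume that $n$ divides $2a+b$. Then $a$ is a unit modulo $n$ and $(a+b,b) \equiv (-a,-2a)$. The product $2a^2$ and the sum $-3a$ are non-zero modulo $n \geq 4$, a contradiction.
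\end{proof}

Let $n \geq 4$ and let $X_0$ be a projective variety of dimension $d \geq 3$. Choose a subvariety of codimension two through a smooth point $x_0$, and let $R_0$ be the local ring at its generic point, with parameters $x,y$. The residue field $k$ has positive transcendence degree. Let $z \in R_0^*$ lift a uniformizer of some discrete valuation of $k$, so that $z$ has order $n$ in $k^*/k^{*n}$. Put
\[
\Sigma = (z,xy)_n .
\]
This is a division algebra, because its residue along $x=0$ has order $n$.

Suppose that $Y \to X$ is admissible, where $X$ is projective and birational over some open neighborhood of $x_0$ in $X_0$. The local rings of $X \times_{X_0} \Spec R_0$ are local rings of $X$ of dimension at most two, so this scheme is regular by Lemma~\ref{base}. It is therefore obtained from $\Spec R_0$ by a finite sequence of blow-ups of closed points \cite[Tag~0C5R]{Stacks}. The pair $(1,1)$ is persistent. By Lemma~\ref{persistent}, after every blow-up there is still a point with residue field $k$ and parameters $x',y'$ such that $xy = x'^a y'^b$ with $(a,b)$ persistent. At the last stage this contradicts Lemma~\ref{node}.

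If $X_0$ is not uniruled, we can dispense with the morphism to $X_0$. In this case choose $x_0$ so that it lies on no rational curve. Let $Y \to X$ be admissible, with $X$ any projective variety with function field $K$, and let $\Gamma \subset Y \times X_0$ be the closure of the graph of $Y \dashrightarrow X_0$. As $Y$ is smooth, the positive-dimensional fibers of $\Gamma \to Y$ are covered by rational curves \cite[Prop.~1.3]{KM}, and these fibers embed in $X_0$. Their union is closed, and its image in $X_0$ misses $x_0$. Let $U$ be the complement of this image. Then $\Gamma_U$ is projective over $U$ and is isomorphic to an open subset of $Y$. Let $X_U$ be the normalization of the image of $\Gamma_U$ in $X \times U$. It is projective and birational over $U$. The fibration $\Gamma_U \to X_U$ has the same generic fiber as $Y \to X$, and it contracts no divisor because $X_U$ maps to $X$. So it is admissible, which we have just excluded. This proves:

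\begin{theorem} \label{obstruction}
Let $n \geq 4$ and let $X_0$ be a projective variety of dimension at least three. There is a cyclic division algebra $\Sigma$ of degree $n$ over $K = \C(X_0)$ with the following property. Let $Y \to X$ be a fibration of projective varieties with $\C(X)=K$, such that $Y$ is smooth and the generic fiber is stably birational to $P_{\Sigma}$. If $X \dashrightarrow X_0$ is a morphism, or if $X_0$ is not uniruled, then $Y \to X$ contracts a divisor. In particular it is neither equidimensional nor a Mori fiber space.
\end{theorem}

Thus the singularities in Theorem~\ref{terminal} cannot be dispensed with. For $d=1$ all algebras are split by Tsen's theorem. Combining Theorems~\ref{surfaces} and~\ref{obstruction} with the results for $n=2,3$ recalled in section~1, we obtain the exact range in which flat models with smooth total space exist.

\begin{theorem} \label{range}
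Fix $n \geq 2$ and $d \geq 1$. The Brauer-Severi variety of every central simple algebra of degree $n$ over every function field of transcendence degree $d$ has a flat model with smooth total space if and only if $n \leq 3$ or $d \leq 2$. For $d \geq 3$, they all have a Mori model with smooth total space if and only if $n \leq 3$.
\end{theorem}

For $X_0 = \PP^3$ one can take $\Sigma = (z,xy)_n$ with $x,y,z$ affine coordinates. Here the morphism to $X_0$ matters, since this algebra is defined over $\C(z,xy)$ and so, by Theorem~\ref{surfaces}, has a flat model with smooth total space over a product $S \times \PP^1$. We do not know whether the condition can be dropped for other algebras over rational function fields. Neither have we decided whether, for $d=2$ and $n \geq 4$, the two models of Theorem~\ref{surfaces} can be replaced by a single Mori model with smooth total space.

\end{document}
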